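\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ICT}{\operatorname{ICT}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Nested limit sets, specification and the genericity of omega-chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for a $C^0$-generic homeomorphism of a closed differentiable manifold of dimension at least three, any two $\omega$-limit sets are disjoint or nested. The same holds for generic volume-preserving homeomorphisms in these dimensions, and for generic continuous maps in dimension at least two. Such systems have no $\omega$-scrambled pair, and none of their iterates has a subsystem conjugate to a full shift. In contrast, generic surface homeomorphisms, area-preserving or not, are $\omega$-chaotic. This decides the genericity of $\omega$-chaos in every dimension. We also show that specification does not imply $\omega$-chaos, answering a question of Lampart and Oprocha, and that $\overline{\omega}$-chaos does not imply $\omega$-chaos.
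\end{abstract}

\maketitle

\section{Introduction}

{\em Shadowing} and {\em specification} are two ways of saying that approximate orbits can be traced by true ones. Both were developed for Axiom A diffeomorphisms \cite{B1,B2}, and both turned out to be typical in the $C^0$-topology. On a closed manifold of dimension at least two, a generic homeomorphism has shadowing and infinite entropy \cite{PP,Y}, and a generic volume-preserving homeomorphism has shadowing and specification \cite{GL} (see \cite{AHK} for generic dynamics in general). Together with positive entropy, either property produces a {\em semi-horseshoe}, that is, a subsystem of an iterate which factors onto the full $2$-shift (see \cite{HLT}). One then wants to know which chaotic features of the shift are inherited by the system.

The notion of {\em $\omega$-chaos}, due to S.H.\:Li \cite{Li}, describes one such feature: the presence of many $\omega$-limit sets that overlap without containing one another. Li showed that an interval map is $\omega$-chaotic exactly when its entropy is positive. For a general semi-horseshoe there is an obstacle, because the lifts of two overlapping $\omega$-limit sets may be disjoint. In 2009, Lampart and Oprocha \cite{LO} asked the following (see also the introduction of \cite{HMMR}).

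\begin{ques}
Is every non-trivial system with the specification property $\omega$-chaotic?
\end{ques}

Positive answers were obtained for shift spaces \cite{LO}, for expansive systems \cite{WWH}, and for maps that expand uniformly near a fixed point \cite{HR}. Non-compact spaces are considered in \cite{HMMR}, and infinite products in \cite{Ka2}. Kawaguchi \cite{Ka1} replaced $\omega$-limit sets by their statistical counterparts. He derived the resulting {\em $\overline{\omega}$-chaos} from a form of shadowing and proved that it is $C^0$-generic. Whether $\omega$-chaos itself is generic was not decided there, and \cite[Remark 1.12]{Ka1} leaves open whether $\overline{\omega}$-chaos implies $\omega$-chaos. We settle these problems as follows.
\begin{itemize}
\item Above a critical dimension, any two limit sets of a generic system are disjoint or nested. This excludes $\omega$-chaos, and it also excludes genuine horseshoes.
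\item In the critical dimension, which is one for maps and two for homeomorphisms, generic systems are $\omega$-chaotic.
\item An explicit Cantor homeomorphism with specification and shadowing is $\overline{\omega}$-chaotic but has no $\omega$-scrambled pair.
\end{itemize}

We start with the definitions. Let $(X,d)$ be a compact metric space and let $f\colon X\to X$ be continuous. A {\em $\delta$-chain} is a sequence $(x_i)_{i=0}^k$, $k\ge1$, with $d(f(x_i),x_{i+1})\le\delta$ for $0\le i<k$. A non-empty closed set $A$ with $f(A)\subset A$ is {\em internally chain transitive} if for all $x,y\in A$ and $\delta>0$, some $\delta$-chain in $A$ leads from $x$ to $y$. We write $\ICT(f)$ for the family of these sets. It contains every $\omega$-limit set $\omega(x,f)$ \cite{HSZ}, and hence the support of every ergodic measure.

\begin{defi}
A set $S\subset X$ is {\em $\omega$-scrambled} if, whenever $x$ and $y$ are distinct points of $S$,
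\begin{itemize}
\item[(1)] $\omega(x,f)\setminus\omega(y,f)$ is uncountable,
\item[(2)] $\omega(x,f)$ meets $\omega(y,f)$,
\item[(3)] $\omega(x,f)$ contains a non-periodic point.
\end{itemize}
The map $f$ is {\em $\omega$-chaotic} if it has an uncountable $\omega$-scrambled set. One defines {\em $\overline{\omega}$-chaos} in the same way, with $\omega(x,f)$ replaced by the set of points all of whose neighborhoods are visited by the orbit of $x$ with positive upper density.
\end{defi}

\begin{defi}
We call $f$ {\em laminar} if any $A,A'\in\ICT(f)$ with $A\cap A'\ne\emptyset$ satisfy $A\subset A'$ or $A'\subset A$.
\end{defi}

Clearly, a laminar map has no $\omega$-scrambled set with two points.

Throughout, $M$ is a closed connected differentiable manifold of dimension $n\ge1$, and $\lambda$ is a non-atomic Borel probability measure on $M$ with full support. We denote by $\mathcal{C}(M)$, $\mathcal{H}(M)$ and $\mathcal{H}(M,\lambda)$ the spaces of continuous self-maps, homeomorphisms and $\lambda$-preserving homeomorphisms of $M$. With the topology of the uniform distance, also written $d$, they are Baire spaces. A property is {\em generic} if it holds on a residual subset.

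Our main results are the next three theorems.

\begin{thm}\label{t:lam}
If $n\ge3$, then a generic $f\in\mathcal{H}(M)$ is laminar. If $n\ge2$, then a generic $f\in\mathcal{C}(M)$ is laminar.
\end{thm}

The conclusion persists in the conservative setting, where the generic system is transitive.

\begin{thm}\label{t:cons}
If $n\ge3$, then a generic $f\in\mathcal{H}(M,\lambda)$ is laminar.
\end{thm}

Surface homeomorphisms behave in the opposite way.

\begin{thm}\label{t:surf}
If $n=2$, then a generic $f\in\mathcal{H}(M)$ and a generic $f\in\mathcal{H}(M,\lambda)$ have an $\omega$-scrambled set of the cardinality of the continuum.
\end{thm}

Combining them with Li's theorem gives a complete classification.

\begin{cor}\label{c:class}
A generic $f\in\mathcal{C}(M)$ is $\omega$-chaotic if $n=1$. A generic element of $\mathcal{H}(M)$ or $\mathcal{H}(M,\lambda)$ is $\omega$-chaotic if $n=2$. In all other cases, a generic element of these spaces has no $\omega$-scrambled pair.
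\end{cor}

A {\em horseshoe} is a subsystem of an iterate which is conjugate to the one-sided or two-sided full $2$-shift. A toral automorphism with a semi-horseshoe but no horseshoe is given in \cite{FFRS}. Generic systems have semi-horseshoes \cite{HLT}, so the next corollary shows that this situation is the typical one.

\begin{cor}\label{c:horse}
A laminar map has no horseshoe. In particular, the generic systems of Theorems \ref{t:lam} and \ref{t:cons} have no horseshoe.
\end{cor}

We now return to the question of Lampart and Oprocha.

\begin{defi}
The map $f$ has {\em shadowing} if every $\epsilon>0$ admits $\delta>0$ as follows: whenever $d(f(x_i),x_{i+1})\le\delta$ for all $i\ge0$, some $x$ satisfies $d(f^i(x),x_i)\le\epsilon$ for all $i\ge0$. It has {\em specification} if every $\epsilon>0$ admits $L\ge1$ as follows: given points $x_1,\dots,x_k$, integers $0\le a_1\le b_1<\dots<a_k\le b_k$ with $a_{j+1}-b_j\ge L$, and $m\ge b_k-a_1+L$, some $x$ with $f^m(x)=x$ satisfies $d(f^i(x),f^i(x_j))\le\epsilon$ for all $j$ and $a_j\le i\le b_j$.
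\end{defi}

\begin{thm}\label{t:cantor}
There is a laminar homeomorphism of the Cantor set which has specification and shadowing, has topological entropy $\log2$, and factors onto the full $2$-shift.
\end{thm}

This homeomorphism is $\overline{\omega}$-chaotic by \cite[Theorem 1.7]{Ka1}, which applies to every zero-dimensional chain transitive map with shadowing and positive entropy. Hence we get the following.

\begin{cor}
Specification, shadowing, positive entropy and $\overline{\omega}$-chaos, taken together, do not imply the existence of an $\omega$-scrambled pair.
\end{cor}

\begin{rem}
The example has infinitely many periodic orbits, so assuming many disjoint orbit closures does not help. By Theorem \ref{t:cons} and \cite{GL}, a generic volume-preserving homeomorphism in dimension at least three also answers the question negatively.
\end{rem}

\begin{rem}
Laminarity is produced by memory. Suppose that the system stores one bit, which records which of two regions $U$, $V$ was visited last. On a limit set that meets $U$ but not $V$, the bit is constant. On one that meets $V$ but not $U$, it has the other value, so the two sets are disjoint. On a manifold we store the bit in a contracting or an expanding direction. For a homeomorphism this requires two families of strands to pass each other, so the direction must be at least two-dimensional. This is the source of the condition $n\ge3$.

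Several tools are borrowed. Filtrations by small handles were used for $C^0$-approximation by Shub \cite{S} and by Pilyugin and Plamenevskaya \cite{PP}. The correction of measures goes back to Oxtoby and Ulam \cite{OU}, and crossing arcs are standard for topological horseshoes \cite{KY}. The proof of Theorem \ref{t:cantor} uses the {\em latest appearance record} from automata theory \cite{GH}.
\end{rem}

Section 2 contains the preliminaries. Theorems \ref{t:lam}, \ref{t:cons} and \ref{t:surf} are proved in Sections 3, 4 and 5. Section 6, which can be read independently, proves Theorem \ref{t:cantor}. Corollaries \ref{c:class} and \ref{c:horse} are derived in Section 7.

\section{Preliminaries}

\subsection{Internally chain transitive sets}

Every $A\in\ICT(f)$ satisfies $f(A)=A$. Factor maps send internally chain transitive sets to such sets, and $\ICT(f)=\ICT(f^{-1})$ for a homeomorphism $f$.

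\begin{lem}\label{l:trap}
Let $A\in\ICT(f)$, let $E\subset A$ be non-empty and closed, and let $O$ be open in $A$. If $f(E)\subset O\subset E$, then $O=A$.
\end{lem}

\begin{proof}
For small $\delta$, a $\delta$-chain in $A$ that starts in $E$ stays in $E$. Thus $E=A$, and $A=f(A)\subset O$.
\end{proof}

Let $a,b,c\in X$ and $\rho>0$, with $d(a,b)>5\rho$. We denote by $Z(a,b,\rho)$ the set of continuous $f\colon X\to X$ for which there are $A,A'\in\ICT(f)$ with
\begin{equation}\label{e:Z}
A\cap A'\ne\emptyset,\qquad d(a,A),\,d(b,A')\le\rho,\qquad d(a,A'),\,d(b,A)\ge5\rho.
\end{equation}
The set $Z(a,b,c,\rho)$ is defined by requiring in addition that $d(c,A\cup A')\ge5\rho$. Fix a countable dense set $X_0\subset X$.

\begin{lem}\label{l:Z}
The sets $Z(a,b,\rho)$ and $Z(a,b,c,\rho)$ are closed. If $f$ is not laminar, then $f\in Z(a,b,\rho)$ for some $a,b\in X_0$ and rational $\rho$. If $f$ is moreover transitive, then $f\in Z(a,b,c,\rho)$ for some $a,b,c\in X_0$ and rational $\rho$.
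\end{lem}

\begin{proof}
Suppose that $f_j\to f$ uniformly and that $A_j\in\ICT(f_j)$ converge to $A$ in the Hausdorff distance. Then $f(A)\subset A$. For large $j$, replacing the points of a $\delta$-chain of $f_j$ in $A_j$ by nearby points of $A$ gives a $2\delta$-chain of $f$. Hence $A\in\ICT(f)$. All the other conditions pass to Hausdorff limits, which proves closedness.

Let $A,A'\in\ICT(f)$ intersect, and let $a_0\in A\setminus A'$ and $b_0\in A'\setminus A$. It suffices to take $7\rho<\min\{d(a_0,A'),d(b_0,A)\}$, and $a,b$ within $\rho$ of $a_0,b_0$. If $f$ is transitive, the proper closed invariant sets $A,A'$ are nowhere dense. We then first choose $c\notin A\cup A'$ and take $\rho$ smaller if necessary.
\end{proof}

\subsection{Handles}

We give $M$ a Riemannian distance $d$ and the PL structure of a smooth triangulation. Let $\mathcal{T}$ be a subdivision of this triangulation, and let $\mathcal{T}'$, $\mathcal{T}''$ be its first two barycentric subdivisions. If $v$ is the barycenter of a $k$-simplex of $\mathcal{T}$, the closed star $H(v)$ of $v$ in $\mathcal{T}''$ is called a {\em handle of index $k$}, or a {\em $k$-handle}. We say that $\mathcal{T}$ is {\em $\delta$-fine} if all its simplices and handles have diameter less than $\delta$.

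Let $M_k$ be the union of the handles of index at most $k$, and let $M_k^*$ be the union of the others. The following facts are standard \cite[Chapter 6]{RS}.
\begin{itemize}
\item[(H1)] The handles cover $M$ and have disjoint interiors. Distinct handles of the same index are disjoint. Moreover, $M_k^*=M\setminus\Int M_k$ and $M_k=M\setminus\Int M_k^*$.
\item[(H2)] Each $k$-handle $H$ has PL coordinates $(x,y)\in[-3,3]^k\times[-3,3]^{n-k}$ in which
\[
H\cap M_{k-1}=\{|x|=3\},\qquad H\cap M_k^*=\{|y|=3\}.
\]
\end{itemize}
Here $|\cdot|$ is the maximum norm; $|x|=0$ if $k=0$, and $|y|=0$ if $k=n$.

Every $n$-simplex of $\mathcal{T}'$ has, for each $j$, one vertex that is the barycenter of a $j$-simplex of $\mathcal{T}$. The corresponding barycentric coordinates define continuous functions $t_0,\dots,t_n$ on $M$, and the union of the $k$-handles is $\{t_k=\max_jt_j\}$. For $0\le k<n$, put
\[
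S_k=\{t_{k+1}=\dots=t_n=0\},\qquad S_k^*=\{t_0=\dots=t_k=0\}.
\]
These polyhedra have dimensions $k$ and $n-k-1$. For $r\ge1$, define $\phi_r\in\mathcal{H}(M)$ on each simplex of $\mathcal{T}'$ by multiplying $t_j$ by $r^{-j}$ and normalizing. Directly from this formula we get:
\begin{itemize}
\item[(H3)] $\phi_r$ preserves every simplex of $\mathcal{T}'$ and maps each $0$-handle into itself, and $\phi_r^{-1}$ maps each $n$-handle into itself. For large $r$, the sets $\phi_r(M_k)$ and $\phi_r^{-1}(M_k^*)$ lie in any prescribed neighborhoods of $S_k$ and $S_k^*$, respectively.
\end{itemize}

\subsection{General position}

The next lemma is known from the theory of embedding dimension (see \cite{DV}). We indicate how it follows from classical theorems.

\begin{lem}\label{l:gp}
Let $n\ge3$, and let $P,P'$ be compact subpolyhedra of $M$ with $\dim P+\dim P'<n$. Then the set of $g\in\mathcal{H}(M)$ with $g(P)\cap P'=\emptyset$ is open and dense.
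\end{lem}

\begin{proof}
Openness is clear. Let $f\in\mathcal{H}(M)$. If $n=3$, then $f$ is a limit of PL homeomorphisms \cite{Mo}, and PL general position \cite[Chapter 5]{RS} applies.

Let $n\ge4$. Passing to inverses if necessary, we assume $\dim P'\le\dim P$. Then $2\dim P'<n$ and $\dim P'\le n-3$. By PL general position, $f^{-1}|_{P'}$ is a limit of maps whose images miss $P$. So the inclusion of $P'$ is a limit of maps whose images miss $f(P)$. Since $2\dim P'<n$, these maps can be taken to be PL embeddings. In codimension at least three, every PL embedding sufficiently close to the inclusion is the restriction of a homeomorphism $h$ of $M$ that is as close to the identity as we wish \cite{E}. Take $g=h^{-1}f$.
\end{proof}

\subsection{Good measures}

A finite Borel measure on a compact manifold $N$ is {\em good} if it has no atoms, has full support, and vanishes on $\partial N$. We use the Oxtoby--Ulam theorem in the following form.

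\begin{lem}[\cite{OU}, see also \cite{F}]\label{l:ou}
Let $\mu,\nu$ be good measures of equal mass on a compact connected manifold $N$. Then $h_*\mu=\nu$ for some homeomorphism $h$ of $N$ which is the identity on $\partial N$.
\end{lem}

After a conjugation, we may and do assume that $\lambda$ is the normalized Riemannian volume. Subpolyhedra of dimension less than $n$ are then $\lambda$-null.

\section{Proof of Theorem \ref{t:lam}}

Fix a triangulation $\mathcal{T}$ and coordinates as in (H2).

\begin{defi}
A map $g\in\mathcal{C}(M)$ is {\em filtered} if for all $0\le k\le n$ and all $k$-handles $H$,
\begin{itemize}
\item[(F1)] $g(M_k)\subset\Int M_k$,
\item[(F2)] $g(M_k)\cap H\subset\{|y|<1\}$,
\item[(F3)] $g(H\cap\{|x|\ge1\})\subset\Int M_{k-1}$.
\end{itemize}
\end{defi}

Suppose that $g$ satisfies (F1). By (H2), conditions (F2) and (F3) hold with $3$ in place of $1$, and by compactness they hold with some number less than $3$. Therefore $g$ is filtered after a PL reparametrization of $[-3,3]$.

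A {\em marking} declares each handle to be {\em positive}, {\em negative} or {\em neutral}. A set $A\in\ICT(g)$ is {\em positive} if it meets a positive handle and no negative one. {\em Negative} sets are defined symmetrically.

We now define the memory. In each cube $(-1,1)^m$, $m\ge1$, fix two disjoint closed cubes $B^+,B^-$ with centers $p^+,p^-$. For a handle $H$, let $C_H=\{|x|\le1,\ |y|\le1\}$. If $H$ has index $k<n$, define the {\em tubes} $T_H^\pm$ and their relative interiors in $C_H$ by
\[
T_H^\pm=\{(x,y)\in C_H\colon y\in B^\pm\},\qquad O_H^\pm=\{(x,y)\in C_H\colon y\in\Int B^\pm\}.
\]
When $k$ is fixed, $C$ and $O^\pm$ denote the unions of $C_H$ and $O_H^\pm$ over the $k$-handles. Again with $H$ ranging over the $k$-handles, put
\[
Q^+=\bigcup_{H\text{ positive}}C_H\ \cup\bigcup_{H\text{ neutral}}T_H^+,\qquad
Q^-=\bigcup_{H\text{ negative}}C_H\ \cup\bigcup_{H\text{ neutral}}T_H^-.
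\]
These two compact sets are disjoint, and their union contains all tubes of index $k$.

\begin{defi}
A filtered map $g$ has a {\em forward switch} at level $k<n$ if
\[
g(Q^\pm)\cap C\subset O^\pm.
\]
It has a {\em backward switch} at level $k>0$ if
\[
g^{-1}(Q^\pm)\cap C\subset O^\pm,
\]
where now the tubes, $O^\pm$ and $Q^\pm$ are defined with $x$ in place of $y$. A {\em switch} is either of these.
\end{defi}

\begin{rem}\label{r:sym}
(1) Each of (F1)--(F3) and each switch condition has the form $g(E)\cap E'=\emptyset$ with $E,E'$ compact. So these conditions are open in $g$.

(2) The {\em reversed} decomposition regards a $k$-handle as an $(n-k)$-handle and exchanges $x$ and $y$. A homeomorphism $g$ is filtered exactly when $g^{-1}$ is filtered for the reversed decomposition; conditions (F2) and (F3) are interchanged. Backward switches of $g$ are forward switches of $g^{-1}$.
\end{rem}

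\begin{lem}\label{l:sep}
Let $g$ be a filtered map with a switch at every level $0<k<n$. Assume that $g$ is a homeomorphism or has a switch at level $n$. Then every positive member of $\ICT(g)$ is disjoint from every negative one.
\end{lem}

\begin{proof}
Let $A\in\ICT(g)$, and let $k$ be the least index with $A\cap M_k\ne\emptyset$. By (F1) and Lemma \ref{l:trap}, $A\subset M_k$. Since $A=g(A)$ misses $M_{k-1}$, conditions (F2) and (F3) give $A\subset\Int C$. In particular, two intersecting members of $\ICT(g)$ have the same $k$.

Suppose that $k=0$. The map $g$ sends each $0$-handle into the interior of a single $0$-handle. By Lemma \ref{l:trap}, for any $z\in A$, the set $A$ meets exactly the handles visited by the orbit of $z$. So two intersecting sets meet the same handles and cannot have opposite signs. If $k=n$ and $g$ is a homeomorphism, the same argument applies to $g^{-1}$.

In the remaining cases there is a switch at level $k$. We claim that a positive $A$ lies in $O^+$. The set $E=A\cap Q^+$ is non-empty and closed. The set $O=A\cap O^+$ is open in $A$, and $O\subset E$ because $A$ misses the negative handles. For a forward switch we have $g(E)\subset O$, so $O=A$ by Lemma \ref{l:trap}. For a backward switch we have
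\[
g(A\setminus O)\subset A\setminus E\subset A\setminus O.
\]
If $A\setminus O$ were non-empty, Lemma \ref{l:trap} would give $A\setminus E=A$, which is false. This proves the claim. Likewise a negative set lies in $O^-$, and $O^+\cap O^-=\emptyset$.
\end{proof}

We say that $g$ is {\em subordinate} to $g_0$ if $g(H)\cap H'\ne\emptyset$ implies $g_0(H)\cap H'\ne\emptyset$ for all handles $H,H'$. This relation is transitive. It holds if $g$ is close enough to $g_0$, and also if $g=\beta g_0\alpha$ with homeomorphisms $\alpha,\beta$ that preserve every handle. Fix a continuous function $\theta\colon[0,3]\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,3]$.

The following lemma is the main step.

\begin{lem}\label{l:homeo}
Let $g_0$ be a filtered homeomorphism and let $1\le k\le n-2$. There is a filtered homeomorphism, subordinate to $g_0$, which has a forward switch at level $k$ and retains the switches of $g_0$ at the other levels.
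\end{lem}

\begin{proof}
Put $s=n-k\ge2$. The sets $\Gamma^\pm=Q^\pm\cap\{y=p^\pm\}$ are disjoint compact polyhedra of dimension at most $k$. Choose $\kappa>0$ smaller than the distance between $g_0(\Gamma^+)$ and $g_0(\Gamma^-)$. In each $k$-handle $H$, divide the disc $\Delta_H=\{0\}\times[-1,1]^s$ into a grid of cubes of diameter less than $\kappa$. The boundaries of these cubes form a polyhedron of dimension $s-1=n-k-1$.

By Lemma \ref{l:gp}, there is a homeomorphism $g$ such that $g(\Gamma^+\cup\Gamma^-)$ misses this polyhedron. We take $g$ so close to $g_0$ that it is filtered, is subordinate to $g_0$, has the switches of $g_0$, and keeps the distance between $g(\Gamma^+)$ and $g(\Gamma^-)$ greater than $\kappa$. Let
\[
Y_H^\pm=\{y\colon(0,y)\in g(\Gamma^\pm)\cap\Delta_H\}.
\]
By slightly shrinking the grid cubes, we cover $Y_H^+\cup Y_H^-$ with finitely many disjoint closed cubes in $(-1,1)^s$, none of which meets both $Y_H^+$ and $Y_H^-$. Each cube can be contracted towards its center. Since $s\ge2$, the centers can be moved by an isotopy to any prescribed distinct points. Hence there is an isotopy $(b_t^H)$, starting at the identity and compactly supported in $(-1,1)^s$, with
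\[
b_1^H(Y_H^\pm)\subset\Int B^\pm.
\]

By compactness, for some $0<\eta<1$, the set $g(\Gamma^\pm)$ misses the compact set
\[
K^\pm=\bigcup_H\{(x,y)\in H\colon|x|\le\eta,\ |y|\le1,\ b_1^H(y)\notin\Int B^\pm\}.
\]
Thus $N^\pm=M\setminus g^{-1}(K^\pm)$ is a neighborhood of $\Gamma^\pm$.

We define two homeomorphisms $\alpha,\beta$ supported in the interiors of the $k$-handles. Take an isotopy $(c_t)$ from the identity, compactly supported in $(-3,3)^k$, such that $c_1$ maps $\{|x|\le\eta\}$ onto $\{|x|\le1\}$. On $H$, let $\beta=\beta_2\beta_1$, where
\[
\beta_1(x,y)=(x,b^H_{\theta(|x|)}(y)),\qquad\beta_2(x,y)=(c_{\theta(|y|)}(x),y).
\]
Then $\beta^{-1}(C\setminus O^\pm)=K^\pm$. Next, let
\[
\alpha(x,y)=(x,a^H_{\theta(|x|)}(y)),
\]
where $(a_t^H)$ is an isotopy from the identity, compactly supported in $(-3,3)^s$. If $H$ is positive (resp.\:negative), we let $a_1^H$ contract $[-1,1]^s$ towards $p^+$ (resp.\:$p^-$). If $H$ is neutral, we let it contract $B^+$ towards $p^+$ and $B^-$ towards $p^-$. For strong enough contractions, $\alpha(Q^\pm)\subset N^\pm$.

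It follows that $\beta g\alpha(Q^\pm)$ misses $C\setminus O^\pm$, which is the forward switch condition. Both $\alpha$ and $\beta$ preserve every handle and are the identity on the handles of other indices. In each $k$-handle, $\alpha$ preserves $\{|x|\ge1\}$ and $\beta$ preserves $\{|y|<1\}$. Therefore $\beta g\alpha$ is filtered, is subordinate to $g_0$, and retains the other switches.
\end{proof}

For non-invertible maps, one contracting dimension is enough, but the top level needs a switch too.

\begin{lem}\label{l:map}
Let $n\ge2$, let $g_0\in\mathcal{C}(M)$ be filtered, and let $1\le k\le n$. There is a filtered map, subordinate to $g_0$, which has a switch at level $k$ and retains the switches of $g_0$ at the other levels.
\end{lem}

\begin{proof}
Suppose first that $k<n$. Take a continuous map $p\colon M\to(-1,1)^{n-k}$ equal to $p^\pm$ on $Q^\pm$. If $g_0(z)=(x,y)$ lies in a $k$-handle, define $g(z)$ in the same handle by
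\[
g(z)=(x,(1-\tau)y+\tau p(z)),\qquad\tau=\theta(|x|)\theta(|y|).
\]
Otherwise put $g(z)=g_0(z)$. The map $g$ is continuous, and $g(z)\ne g_0(z)$ only if both points are interior to the same $k$-handle. So $g$ is subordinate to $g_0$, and (F1), (F3) and the other switches persist. Condition (F2) persists by convexity. If $z\in Q^\pm$ and $g(z)\in C$, then $|x|\le1$, and $|y|<1$ by (F2). Hence $g(z)=(x,p^\pm)\in O^\pm$, and $g$ has a forward switch.

Now let $k=n$, and use the sets belonging to a backward switch. Let $\Gamma^\pm$ be the finite set $Q^\pm\cap\{x=p^\pm\}$. By Sard's theorem, there is a smooth map $g$ for which all points of $\Gamma^+\cup\Gamma^-$ are regular values, so close to $g_0$ that the open conditions persist. The sets $Y^\pm=g^{-1}(\Gamma^\pm)$ are finite and disjoint, and they lie in $\Int C$ by (F1) and (F3). Since $n\ge2$, some homeomorphism $\alpha$ supported in $\Int C$ satisfies $\alpha^{-1}(Y^\pm)\subset O^\pm$. As $O^\pm$ is open in $M$, we have $(g\alpha)^{-1}(N^\pm)\subset O^\pm$ for some neighborhood $N^\pm$ of $\Gamma^\pm$. Take a homeomorphism $\beta$, supported in the interiors of the $n$-handles, with $\beta^{-1}(Q^\pm)\subset N^\pm$. Then $\beta g\alpha$ has a backward switch at level $n$ and the other required properties.
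\end{proof}

We write $\osc(f,\delta)=\max\{d(f(z),f(z'))\colon d(z,z')\le\delta\}$.

\begin{prop}\label{p:approx}
Let $\mathcal{T}$ be $\delta$-fine and fix a marking. Let $f\in\mathcal{H}(M)$ with $n\ge3$ (resp.\:$f\in\mathcal{C}(M)$ with $n\ge2$). For suitable handle coordinates, there is a filtered $g\in\mathcal{H}(M)$ (resp.\:$g\in\mathcal{C}(M)$) with switches at all levels $0<k<n$ (resp.\:$0<k\le n$) such that
\[
d(f,g)\le3\delta+\osc(f,2\delta).
\]
For homeomorphisms we can also arrange the following.
\begin{itemize}
\item[(1)] If $H(v),H'$ are $0$-handles and $f(v)\in\Int H'$, then $g(H(v))\subset\Int C_{H'}$.
\item[(2)] If $H(w),H'$ are $n$-handles and $f^{-1}(w)\in\Int H'$, then $g^{-1}(H(w))\subset\Int C_{H'}$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\tilde f$ with $d(f,\tilde f)<\delta$ and $\tilde f(S_k)\cap S_k^*=\emptyset$ for all $k<n$. For homeomorphisms we use Lemma \ref{l:gp} and keep the hypotheses of (1) and (2), which are open. For maps we use PL approximation and general position. By (H3), for large $r$ the map $g_0=\phi_r\tilde f\phi_r$ satisfies $g_0(M_k)\cap M_k^*=\emptyset$ for all $k$. So $g_0$ is filtered in suitable coordinates.

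For maps, apply Lemma \ref{l:map} at the levels $1,\dots,n$ in turn. For homeomorphisms, apply Lemma \ref{l:homeo} at the levels $1,\dots,n-2$. Then apply it to the inverse, at level $1$ of the reversed decomposition. This is allowed because $n\ge3$, and it gives a backward switch at level $n-1$. In both cases the resulting map $g$ is subordinate to $g_0$.

Given $z$, choose handles with $z\in H$ and $g(z)\in H'$. Some $z'\in H$ satisfies $g_0(z')\in H'$. Then $d(z,\phi_r(z'))<2\delta$ and $d(g(z),\tilde f(\phi_r(z')))<2\delta$, which gives the estimate.

In the situation of (1), we have $g_0(v)\in H'$ by (H3). So $g_0(H(v))\subset\Int H'$ by (F1) and connectedness. Subordination and (F2) now give $g(H(v))\subset\Int C_{H'}$. The proof of (2) is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lam}]
By Lemma \ref{l:Z}, it is enough to approximate a given $f$ by systems of the same class outside $Z(a,b,\rho)$. Let $\delta<\rho$ and take a $\delta$-fine triangulation. Declare a handle $H$ to be
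\begin{equation}\label{e:mark}
\text{positive if }d(a,H)\le2\rho,\qquad\text{negative if }d(b,H)\le2\rho,
\end{equation}
and neutral otherwise. This is a marking because $d(a,b)>5\rho$. Let $g$ be given by Proposition \ref{p:approx}. If $A,A'\in\ICT(g)$ satisfied \eqref{e:Z}, then $A$ would be positive and $A'$ negative, contradicting Lemma \ref{l:sep}. So $g\notin Z(a,b,\rho)$. Finally, $d(f,g)\to0$ as $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:cons}}

A filtered homeomorphism is far from conservative: it carries mass from the $n$-handles to the $0$-handles. We will return this mass inside a small ball that the two limit sets avoid. Two lemmas are needed.

\begin{lem}[{\cite[Lemma 13]{NS}}]\label{l:ns}
Let $n\ge2$. For every $\epsilon>0$ there is $\gamma>0$ with the following property. For any $m$, if $p_1,\dots,p_m$ are distinct, $q_1,\dots,q_m$ are distinct, and $d(p_i,q_i)<2\gamma$ for all $i$, then some $h\in\mathcal{H}(M)$ with $d(h,\id)<\epsilon$ sends each $p_i$ to $q_i$.
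\end{lem}

\begin{lem}\label{l:conj}
For every $\epsilon>0$ there is a weak$^*$ open neighborhood $\mathcal{N}$ of $\lambda$ with the following property. If $\nu\in\mathcal{N}$ is a good probability measure and $\nu\ll\lambda$, then $\psi_*\nu=\lambda$ for some $\psi\in\mathcal{H}(M)$ with $d(\psi,\id)<\epsilon$.
\end{lem}

\begin{proof}
Take a triangulation of mesh less than $\epsilon/3$. For an $n$-simplex $\sigma$ and an $(n-1)$-face $\tau$ of it, let $K_{\sigma,\tau}$ be the cone over $\tau$ from the barycenter of $\sigma$. If $\sigma,\sigma'$ are the two $n$-simplices containing $\tau$, let $D_\tau=K_{\sigma,\tau}\cup K_{\sigma',\tau}$.

The numbers $e_\sigma=\nu(\sigma)-\lambda(\sigma)$ have sum zero, and they are small when $\nu$ is close to $\lambda$. The adjacency graph of the $n$-simplices is connected. So there are numbers $u_{\sigma,\tau}$, depending linearly on $(e_\sigma)$, with $u_{\sigma,\tau}=-u_{\sigma',\tau}$ and $\sum_\tau u_{\sigma,\tau}=e_\sigma$. For $\nu$ close to $\lambda$, all the numbers $\lambda(K_{\sigma,\tau})+u_{\sigma,\tau}$ are positive. Let $\nu'$ be the measure which on $K_{\sigma,\tau}$ is the multiple of $\lambda$ with this mass. Then $\nu'(\sigma)=\nu(\sigma)$ and $\nu'(D_\tau)=\lambda(D_\tau)$. Apply Lemma \ref{l:ou} in each $\sigma$ to carry $\nu$ to $\nu'$, and then in each $D_\tau$ to carry $\nu'$ to $\lambda$.
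\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cons}]
A generic element of $\mathcal{H}(M,\lambda)$ is ergodic \cite{OU}, hence transitive. By Lemma \ref{l:Z}, it suffices to approximate an ergodic $f\in\mathcal{H}(M,\lambda)$ by elements of $\mathcal{H}(M,\lambda)\setminus Z(a,b,c,\rho)$.

Let $0<\epsilon<\rho$, and let $W$ be a smooth closed ball of diameter less than $\epsilon$ with $c\in\Int W$. Take $\mathcal{N}$ from Lemma \ref{l:conj}. Take $\gamma$ from Lemma \ref{l:ns}, so small that the $2\gamma$-ball about $c$ lies in $\Int W$.

\smallskip
{\em Step 1: a filtered approximation with one attracting and one repelling cycle of handles.}
Let $z_i=f^i(z_0)$ be an orbit that is equidistributed with respect to $\lambda$. Choose $N$ such that $d(z_N,z_0)<\gamma$, every point of $M$ is at distance less than $\gamma$ from $\{z_1,\dots,z_{N-1}\}$, and the uniform measure on $\{z_0,\dots,z_{N-1}\}$ lies in $\mathcal{N}$.

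Take a $\delta$-fine triangulation with $\delta<\min\{\epsilon,\gamma/2\}$, marked by \eqref{e:mark}. For $0\le i<N$, let $v_i$ be a vertex, and $w_i$ the barycenter, of an $n$-simplex containing $z_i$. Indices are taken modulo $N$. If $\delta$ is small enough, the following hold.
\begin{itemize}
\item The $v_i$ are distinct, and so are the $w_i$.
\item Every probability measure giving mass $1/N$ to each $H(v_i)$ lies in $\mathcal{N}$.
\item To each vertex $v$ of the triangulation we can assign $s(v)\in\{v_0,\dots,v_{N-1}\}$ with $d(f(v),s(v))<2\gamma$, in such a way that $s(v_i)=v_{i+1}$.
\item To each barycenter $w$ of an $n$-simplex we can assign $t(w)\in\{w_0,\dots,w_{N-1}\}$ with $d(f(t(w)),w)<2\gamma$, in such a way that $t(w_{i+1})=w_i$.
\end{itemize}
Choose pairwise distinct points $v'\in\Int H(s(v))$ and $w'\in\Int H(t(w))$ with $d(f(v),v')<2\gamma$ and $d(f(w'),w)<2\gamma$. Lemma \ref{l:ns} gives $h$ with $d(h,\id)<\epsilon$, $hf(v)=v'$ and $hf(w')=w$ for all $v,w$. Apply Proposition \ref{p:approx} to $hf$, and abbreviate $C_{H(v)}$ to $C(v)$. We obtain a filtered homeomorphism $g$, with switches at all levels $0<k<n$, such that
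\begin{equation}\label{e:cycles}
g(H(v))\subset\Int C(s(v)),\qquad g^{-1}(H(w))\subset\Int C(t(w)),
\end{equation}
and $d(f,g)\le6\epsilon+\osc(f,2\epsilon)$.

\smallskip
{\em Step 2: a graph.}
Cut every handle along $\{|x|=1\}$ and $\{|y|=1\}$. For $0<k<n$, cut each $C_H$ of index $k$ further into the two tubes of the switch and the closure of their complement. The closures of the resulting connected regions will be called {\em pieces}. They are compact connected PL $n$-manifolds with disjoint interiors, and they cover $M$. The {\em index} of a piece is that of its handle. Draw an edge $P\to P'$ between two pieces whenever $\Int P\cap g^{-1}(\Int P')\ne\emptyset$.

We claim that from every piece there is a path to a piece of index $0$. Let $\mathcal{S}$ consist of a given piece and all pieces reachable from it, and let $S$ be their union. The points whose image is interior to a piece are dense, so $g(S)\subset S$. Let $k$ be the least index in $\mathcal{S}$, and suppose that $k>0$. Then $S$ misses $\Int M_{k-1}$. By (F3), no member of $\mathcal{S}$ of index $k$ meets $\{|x|\ge1\}$. The only pieces of positive index that miss $\{|x|\ge1\}$ are the tubes of a backward switch. Take a point $z$ in such a tube from $\mathcal{S}$, with $x$-coordinate in $\partial B^+\cup\partial B^-$. The point $g(z)$ lies in $S\cap\Int M_k$, hence in a tube of index $k$, hence in $Q^+\cup Q^-$. The switch condition gives $z\in O^+\cup O^-$, contrary to the choice of $z$. This proves the claim.

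By Remark \ref{r:sym}(2), every piece can also be reached from a piece of index $n$. In view of \eqref{e:cycles}, every piece has a path to each $C(v_i)$ and a path from each $C(w_i)$. Choose $j$ with $d(z_j,c)<\gamma$, so that $C(v_j)\cup C(w_j)\subset\Int W$. After we add one extra edge from $C(v_j)$ to $C(w_j)$, the graph is strongly connected.

\smallskip
{\em Step 3: an invariant measure.}
A {\em circulation} assigns non-negative weights to the edges so that inflow equals outflow at each piece. Every edge of the enlarged graph lies on a cycle, so there is a strictly positive circulation. Add a small multiple of it to the circulation with weight $1/N$ on each edge $C(v_i)\to C(v_{i+1})$. Normalize the result so that the weights $m(P,P')$ of the original edges have sum one.

Let $\nu$ be the probability measure which on each non-empty set $\Int P\cap g^{-1}(\Int P')$ is the multiple of $\lambda$ of mass $m(P,P')$. These sets have dense union, so $\nu$ is good, and $\nu\ll\lambda$. If the added multiple is small enough, then $\nu\in\mathcal{N}$.

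Both $\nu$ and $g_*\nu$ restrict to good measures on each piece. They give the same mass to every piece other than $C(v_j)$ and $C(w_j)$. Applying Lemma \ref{l:ou} to all those pieces, we find a homeomorphism $h_1$ which preserves every piece and for which $(h_1g)_*\nu$ agrees with $\nu$ outside $C(v_j)\cup C(w_j)$. These two measures then restrict to good measures of equal mass on $W$. Lemma \ref{l:ou} gives $h_2$, supported in $W$, such that $h_2h_1g$ preserves $\nu$. With $\psi$ from Lemma \ref{l:conj}, put
\[
f'=\psi\,h_2h_1g\,\psi^{-1}\in\mathcal{H}(M,\lambda).
\]
Each of $\psi,h_1,h_2$ is $\epsilon$-close to the identity, so $d(f,f')\to0$ as $\epsilon\to0$.

\smallskip
{\em Step 4: conclusion.}
In the conditions $g(E)\cap E'=\emptyset$ of Remark \ref{r:sym}(1), each $E'$ is a union of pieces. Hence $h_1g$ is filtered and has the same switches as $g$. Suppose that $f'\in Z(a,b,c,\rho)$, with sets $A,A'$. Then $\psi^{-1}(A)$ and $\psi^{-1}(A')$ are intersecting members of $\ICT(h_2h_1g)$ which miss $W$. On them $h_2h_1g$ coincides with $h_1g$, so they belong to $\ICT(h_1g)$. Since $d(\psi,\id)<\rho$, it follows from \eqref{e:Z} and \eqref{e:mark} that the first is positive and the second is negative. This contradicts Lemma \ref{l:sep}.
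\end{proof}

\section{Proof of Theorem \ref{t:surf}}

Let $n=2$, and let $\mathcal{G}$ be $\mathcal{H}(M)$ or $\mathcal{H}(M,\lambda)$. The plan is to find arbitrarily small discs through which every arc crossing a semi-horseshoe can be steered.

Consider a square $[-3,3]^2$ smoothly embedded in $M$, on which $\lambda$ is a multiple of Lebesgue measure. Put $I=[-1,1]$ and $R=I\times I$. Fix disjoint intervals $J_j=[c_j-\ell,c_j+\ell]\subset(-1,1)$ with $c_1<\dots<c_6$, and define the strips $V_j=J_j\times I$ and $U_j=I\times J_j$. Given the square and $p\ge1$, let $\mathcal{O}$ be the open set of $g\in\mathcal{G}$ such that, with $F=g^p$ and for every $j$,
\begin{itemize}
\item[(S1)] $R,g(R),\dots,g^{p-1}(R)$ are pairwise disjoint,
\item[(S2)] $F(V_j)\subset(-3,3)\times\Int J_j$, and $F$ sends one vertical side of $V_j$ into $\{x<-1\}$ and the other into $\{x>1\}$,
\item[(S3)] $F^{-1}(U_j)\subset\Int J_j\times(-3,3)$, and $F^{-1}$ sends one horizontal side of $U_j$ into $\{y<-1\}$ and the other into $\{y>1\}$.
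\end{itemize}

\begin{lem}\label{l:dense}
The union of the sets $\mathcal{O}$, over all squares and all $p$, is dense in $\mathcal{G}$.
\end{lem}

\begin{proof}
Let $g\in\mathcal{G}$. After closing a recurrent orbit with a small area-preserving perturbation, we may assume that $g$ has a periodic point, of least period $p$. Take a small smooth closed disc $D$ about it with $D,g(D),\dots,g^{p-1}(D)$ disjoint. Choose the square so that both it and its image under $g^p$ lie in $\Int D$. On the disjoint rectangles $L_j=J_j\times[-2,2]$, define an area-preserving embedding by
\[
F_0(x,y)=\bigl(2(x-c_j)/\ell,\ c_j\pm\ell y/2\bigr).
\]
Choose the sign so that $F_0$ and $g^p$ have the same effect on orientation. By the Schoenflies theorem, there is a homeomorphism $h$ supported in $D$ with $hg^p=F_0$ on $\bigcup_jL_j$. If $g$ preserves $\lambda$, we correct $h$ to preserve $\lambda$ by applying Lemma \ref{l:ou} on $D\setminus\bigcup_j\Int F_0(L_j)$. Since $(hg)^p=hg^p$ on $D$, the homeomorphism $hg$ satisfies (S1)--(S3).
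\end{proof}

From now on we fix one set $\mathcal{O}$, and $g\in\mathcal{O}$. An arc in $R$ is {\em horizontal} if it joins the two vertical sides of $R$, and {\em vertical} if it joins the other two sides. Condition (S2) implies:
\begin{itemize}
\item[(C)] An arc in $(-3,3)\times I$ with points on both sides of $V_j$ has a subarc in $V_j$ whose image under $F$ is horizontal.
\end{itemize}
In particular, (C) applies to every horizontal arc and every $j$. Put $V_*=V_1\cup\dots\cup V_4$ and $U_*=U_1\cup\dots\cup U_4$.

\begin{lem}\label{l:stretch}
Let $\xi$ be an arc in $R$ with endpoints $z,z'$. Suppose that $F^i(z),F^i(z')\in V_2\cup V_3$ for $0\le i<m$, and that these two points lie in different strips for some $i\le m-2$. Then $\xi$ has a subarc $\xi'$ such that $F^i(\xi')\subset V_*$ for $0\le i<m$ and $F^m(\xi')$ is horizontal. The same holds for $F^{-1}$, the strips $U_j$ and vertical arcs.
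\end{lem}

\begin{proof}
Let $i\le m-2$ be the first time at which $F^i(\xi)$ is not contained in the strip $V_j$ that contains $F^i(z)$. We have $F^i(\xi)\subset(-3,3)\times I$. So $\xi$ has a subarc $\xi_1$, starting at $z$, such that $F^i(\xi_1)$ lies in $V_j$ and ends on a vertical side of it. The arc $F^{i+1}(\xi_1)$ runs in $(-3,3)\times I$ from $V_2\cup V_3$ to $\{|x|>1\}$. It therefore has points on both sides of $V_1$ or of $V_4$. Apply (C) to that strip, and then repeatedly to $V_1$ until time $m$. The proof for $F^{-1}$ uses (S3) in the same way.
\end{proof}

\begin{defi}
A {\em gate} for $g$ is a closed square $Q\subset R$ with consecutive sides $s_1,u_1,s_2,u_2$ such that, for some $m\ge2$,
\begin{itemize}
\item[(1)] $F^i(s_1\cup s_2)\subset\Int(V_2\cup V_3)$ and $F^{-i}(u_1\cup u_2)\subset\Int(U_2\cup U_3)$ for $0\le i<m$,
\item[(2)] $F^i(s_1)$ and $F^i(s_2)$ lie in different strips $V_j$ for some $0\le i\le m-2$,
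\item[(3)] $F^{-i}(u_1)$ and $F^{-i}(u_2)$ lie in different strips $U_j$ for some $0\le i\le m-2$.
\end{itemize}
\end{defi}

The next lemma is where planarity is essential.

\begin{lem}\label{l:gate}
Let $Q$ be a gate, with $m$ as above. Every horizontal arc $\xi$ has a subarc $\xi'$ such that $F^i(\xi')\subset V_*$ for $0\le i<2m$, $F^m(\xi')\subset Q$, and $F^{2m}(\xi')$ is horizontal.
\end{lem}

\begin{proof}
Consider the compact set
\[
E=F^m\bigl(\{z\in\xi\colon F^i(z)\in V_*\text{ for }0\le i<m\}\bigr).
\]
Let $\zeta$ be any arc in $Q$ from $u_1$ to $u_2$. By Lemma \ref{l:stretch}, it has a subarc $\zeta'$ such that $F^{-i}(\zeta')\subset U_*$ for $0\le i<m$ and $F^{-m}(\zeta')$ is vertical. This vertical arc meets $\xi$ in a point $z$. For $0\le i<m$, condition (S3) gives $F^i(z)\in R\cap F^{-1}(U_*)\subset V_*$. Hence $F^m(z)\in E\cap\zeta$.

Thus $E\cap Q$ meets every arc in $Q$ from $u_1$ to $u_2$. By a standard fact of plane topology, some component of $E\cap Q$ then meets both $s_1$ and $s_2$. This component is a subarc of $F^m(\xi)$, so it contains an arc with one endpoint in $s_1$ and the other in $s_2$. Apply Lemma \ref{l:stretch} to that arc and pull the result back by $F^m$.
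\end{proof}

\begin{lem}\label{l:small}
For every $\epsilon>0$, the set of $g\in\mathcal{O}$ having a gate of diameter less than $\epsilon$ is open and dense in $\mathcal{O}$.
\end{lem}

\begin{proof}
Openness is clear. Let $g\in\mathcal{O}$. By (C) and compactness, for each $(a_i)\in\{2,3\}^{\mathbb{Z}}$ there is a point $z$ with $F^i(z)\in V_{a_i}$ for all $i\in\mathbb{Z}$. By (S2) and (S3), it satisfies
\[
F^i(z)\in\Int J_{a_i}\times\Int J_{a_{i-1}}.
\]
For $k\ge2$, let $z_k$ be such a point for the sequence with $a_i=3$ exactly when $|i|=k$. The points $z_k$ lie in $\Int(J_2\times J_2)$ and belong to distinct non-periodic $F$-orbits. Choose two of them, $z=z_k$ and $z'=z_{k'}$ with $k<k'$, very close to each other, and put $m=k+2$. Then $F^k(z),F^k(z')$ lie in different strips $V_j$, and $F^{1-k}(z),F^{1-k}(z')$ lie in different strips $U_j$.

Take a small smooth closed disc $D\subset\Int(J_2\times J_2)$ which has $z,z'$ in its interior and contains none of the points $F^i(z),F^i(z')$ with $0<|i|<m$. Let $Q\subset\Int D$ be a square with consecutive sides $s_1,u_1,s_2,u_2$. There are area-preserving diffeomorphisms $h_1,h_2$ supported in $D$ such that $h_1(s_1)\cup h_2^{-1}(u_1)$ lies as close to $z$, and $h_1(s_2)\cup h_2^{-1}(u_2)$ as close to $z'$, as we wish. Indeed, such diffeomorphisms act transitively on pairs of distinct points of $\Int D$, and a segment can be contracted to its midpoint by the flow of a linear saddle whose Hamiltonian is cut off near the segment.

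Put $g'=h_2gh_1$ and $F'=(g')^p$. If $D$ is small, then $g'$ is close to $g$ and belongs to $\mathcal{O}$. By (S1), on $R$ we have $F'=h_2Fh_1$ and $(F')^{-1}=h_1^{-1}F^{-1}h_2^{-1}$. By the choice of $D$, for $0<i<m$,
\[
(F')^i=F^ih_1\text{ on }s_1\cup s_2,\qquad(F')^{-i}=F^{-i}h_2^{-1}\text{ on }u_1\cup u_2.
\]
So $s_1,s_2$ follow the forward orbits of $z,z'$, and $u_1,u_2$ follow their backward orbits. Hence $Q$ is a gate for $g'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:surf}]
The space $\mathcal{G}$ is second countable, so by Lemma \ref{l:dense} countably many sets $\mathcal{O}$ have dense union. It is therefore enough to treat a generic $g\in\mathcal{O}$. By Lemma \ref{l:small}, $g$ has gates $Q_1,Q_2,\dots$ whose diameters tend to zero. Passing to a subsequence, we assume that they converge to a point $o$.

Let $\Lambda$ be the compact set of points whose forward $F$-orbit stays in $\bigcup_jV_j$. The itinerary map $\pi\colon\Lambda\to\{1,\dots,6\}^{\mathbb{N}}$ is continuous and satisfies $\pi F=\sigma\pi$, where $\sigma$ is the shift. Let $\mathcal{F}$ be a family of continuum many pairwise disjoint infinite minimal subshifts of $\{5,6\}^{\mathbb{N}}$, for instance Sturmian ones.

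Given $S\in\mathcal{F}$, fix a sequence in $S$, and let $e_j$ be its initial word of length $j$. Start with any horizontal arc. For $j=1,2,\dots$, apply first Lemma \ref{l:gate} with the gate $Q_j$, and then (C) along the word $e_j$. Each step ends with a horizontal arc, so the process continues and defines a decreasing sequence of subarcs of the initial arc. Let $z_S$ be a point in their intersection. Its itinerary is
\[
w_1e_1w_2e_2w_3e_3\cdots,
\]
where the $w_j$ are non-empty words over $\{1,2,3,4\}$, and its orbit visits $Q_j$ during $w_j$. Consequently,
\[
o\in\omega(z_S,F),\qquad\pi(\omega(z_S,F))\cap\{5,6\}^{\mathbb{N}}=\omega(\pi(z_S),\sigma)\cap\{5,6\}^{\mathbb{N}}=S.
\]
By (S1), $\omega(z_S,g)\cap R=\omega(z_S,F)$. Thus for $S\ne S'$, both $\omega(z_S,g)$ and $\omega(z_{S'},g)$ contain $o$, while the difference $\omega(z_S,g)\setminus\omega(z_{S'},g)$ contains a preimage under $\pi$ of every point of $S$. These preimages are uncountably many and non-periodic. Hence $\{z_S\colon S\in\mathcal{F}\}$ is the required $\omega$-scrambled set.
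\end{proof}

\section{Proof of Theorem \ref{t:cantor}}

Let $G$ be a finite directed graph without multiple edges. Assume that $G$ is {\em primitive}, that is, any two vertices are joined by paths of every sufficiently large length. Let $(X_G,\sigma)$ be the shift on the bi-infinite vertex paths of $G$.

A {\em list} is an ordering of all vertices of $G$, and its {\em head} is its first entry. For a list $r$ and a vertex $w$, let $r\cdot w$ be the list obtained by moving $w$ to the front. For a word $u$, define $r\cdot u$ letter by letter. The list $r\cdot u$ begins with the letters of $u$, the most recently used first, and the other vertices follow in the order they have in $r$. In particular, $(r\cdot u)\cdot u=r\cdot u$, and $r\cdot u$ does not depend on $r$ if $u$ contains every vertex.

Define a graph $\hat G$ as follows. Its vertices are the lists $r\cdot u$, where $u$ is a path in $G$ through all vertices. It has an edge $r\to r\cdot w$ whenever $G$ has an edge from the head of $r$ to $w$. Taking heads gives a map $\pi\colon X_{\hat G}\to X_G$ that commutes with the shifts.

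\begin{lem}\label{l:lar}
The following statements hold.
\begin{itemize}
\item[(1)] $\hat G$ is primitive, and $\pi$ is a finite-to-one factor map.
\item[(2)] Every point of $X_G$ fixed by $\sigma^m$ has a preimage fixed by $\sigma^m$.
\item[(3)] For $A\subset X_{\hat G}$, let $E(A)=\{\pi(x)_0\colon x\in A\}$. If $A,A'\subset X_{\hat G}$ are internally chain transitive and intersect, then one of $E(A)$, $E(A')$ contains the other.
\end{itemize}
\end{lem}

\begin{proof}
(1) Every vertex of $G$ is the head of a vertex of $\hat G$, and a path in $G$ lifts uniquely once a lift of its initial vertex is chosen. So $\pi$ is onto, and its fibers have no more points than $\hat G$ has vertices. Let $r,r'$ be vertices of $\hat G$, with $r'$ given by a path $u$ through all vertices. From the head of $r$ there are paths in $G$ of every large length that end with $u$. Their lifts lead from $r$ to $r'$.

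(2) Let $\sigma^m(x)=x$ and $u=x_1\cdots x_m$. Take a vertex $r$ of $\hat G$ with head $x_0$. The lift of $x_0u$ that starts at $r\cdot u$ is a cycle of length $m$, and we repeat it periodically.

(3) Let $x\in A\cap A'$. Take a $\delta$-chain in $A$ from $x$ to $x$ which contains, for each $w\in E(A)$, a point $y$ with $\pi(y)_0=w$. For small $\delta$, the zeroth coordinates of its points form a cycle in $\hat G$ based at $x_0$. So $x_0=x_0\cdot u$ for a word $u$ whose set of letters is $E(A)$. Hence $E(A)$ is an initial segment of the list $x_0$. The same is true of $E(A')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cantor}]
Let $G_0$ be the graph of the full $2$-shift. Given $G_j$, let $G_j'$ be its $3$-block graph, and identify $X_{G_j}$ with $X_{G_j'}$ by $x\mapsto(x_{i-1}x_ix_{i+1})_{i\in\mathbb{Z}}$. Put $G_{j+1}=\widehat{G_j'}$. By Lemma \ref{l:lar}, all $G_j$ are primitive, and we have finite-to-one factor maps $X_{G_{j+1}}\to X_{G_j}$. Let $(X,f)$ be the inverse limit. It is a mixing homeomorphism of a Cantor set and factors onto every $X_{G_j}$. Finite-to-one factor maps of subshifts preserve entropy, so $h_{\rm top}(f)=\log2$.

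Let $\mathcal{P}_j$ be the clopen partition of $X$ according to the zeroth coordinate in $X_{G_j}$. Let $\mathcal{P}_j'$ be the partition according to the coordinates $-1,0,1$. Then $\mathcal{P}_{j+1}$ refines $\mathcal{P}_j'$. So $\mathcal{P}_j$ determines the coordinates with $|i|\le j-l$ in $X_{G_l}$ for every $l\le j$, and the mesh of $\mathcal{P}_j$ tends to zero.

Given $\epsilon>0$, choose $j$ such that $\mathcal{P}_j$ has mesh less than $\epsilon$. Let $\delta$ be smaller than the distance between any two members of $\mathcal{P}_j$. If $d(f(x_i),x_{i+1})\le\delta$ for all $i\ge0$, then the $\mathcal{P}_j$-itinerary of $(x_i)$ is a path in $G_j$. It is therefore the itinerary of a true orbit, which proves shadowing.

Next, choose $L$ such that any two vertices of $G_j$ are joined by paths of every length at least $L$. Given data as in the definition of specification, the itineraries of the orbit segments can be completed to a point of $X_{G_j}$ fixed by $\sigma^m$. By repeated use of Lemma \ref{l:lar}(2), it lifts to a point of $X$ fixed by $f^m$. This proves specification.

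Finally, let $A,A'\in\ICT(f)$ intersect, and apply Lemma \ref{l:lar}(3) to their images in $X_{G_{j+1}}$. Either every member of $\mathcal{P}_j'$ that meets $A$ also meets $A'$, or the same holds with $A$ and $A'$ exchanged. One of the two alternatives occurs for infinitely many $j$. Since the meshes tend to zero, $A\subset A'$ or $A'\subset A$.
\end{proof}

\section{Proofs of Corollaries \ref{c:class} and \ref{c:horse}}

\begin{proof}[Proof of Corollary \ref{c:class}]
Theorems \ref{t:lam}, \ref{t:cons} and \ref{t:surf} cover all cases with $n\ge2$. Let $M$ be the circle. Every $\omega$-limit set of a circle homeomorphism is minimal, so a homeomorphism has no $\omega$-scrambled pair.

Let $f\in\mathcal{C}(M)$. Close a recurrent orbit, and modify the map near the resulting periodic orbit. This gives a map $g$ arbitrarily close to $f$, an arc $J$ and $p\ge1$ with the following properties: the sets $J,g(J),\dots,g^{p-1}(J)$ are disjoint, $g^p(J)\subset\Int J$, and $J$ has disjoint closed subarcs $J_1,J_2$ with $J_1\cup J_2\subset\Int g^p(J_i)$ for $i=1,2$. These conditions are open, and they imply $h_{\rm top}(g^p|_J)>0$. By Li's theorem \cite{Li}, $g^p|_J$ has an uncountable $\omega$-scrambled set. It is $\omega$-scrambled for $g$ as well, because $\omega(x,g)\cap J=\omega(x,g^p)$ for $x\in J$.
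\end{proof}

\begin{proof}[Proof of Corollary \ref{c:horse}]
Suppose that a subsystem of $f^m$ is conjugate to the full shift over $\{0,1\}$, and identify the two. Put $w_2=01$ and $w_3=001$. For $q=2,3$, take a point $x_q$ whose non-negative coordinates read
\[
0\,w_q\,0^2\,w_q^2\,0^3\,w_q^3\cdots.
\]
Every sequence in $\omega(x_q,f^m)$ is eventually $q$-periodic to the right. Since
\[
\omega(x_q,f)=\bigcup_{i=0}^{m-1}f^i(\omega(x_q,f^m)),
\]
the sequence $(f^{mqj}(y))_{j\ge0}$ converges for every $y\in\omega(x_q,f)$. So the periodic point given by $w_2$ lies in $\omega(x_2,f)\setminus\omega(x_3,f)$, and the one given by $w_3$ lies in $\omega(x_3,f)\setminus\omega(x_2,f)$. Both $\omega$-limit sets contain the zero sequence. Hence $f$ is not laminar.
\end{proof}

\end{document}
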